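\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title[Comparing curvatures by counting unlinked neighbours]{Comparing two graph curvatures by counting unlinked neighbours}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short, self-contained proof of a theorem of Cushing,
  Kamtue, Kangaslampi, Liu and Peyerimhoff. It states that, at a vertex
  of a regular graph which lies in no triangle and whose $2$-sphere has
  in-degrees at most two, non-negative Ollivier Ricci curvature forces
  non-negative Bakry-\'Emery curvature, and maximal Lin-Lu-Yau
  curvature forces maximal Bakry-\'Emery curvature. The proof uses one
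  test function and one inequality between squares. It needs neither
  perfect matchings nor Ricci flatness, and it yields a comparison for
  all values of the curvatures. We also recover the Ricci flatness
  characterizations of the same authors by a direct construction.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation of the paper}

Ricci curvature has several counterparts on graphs. \emph{Ollivier
Ricci curvature} \cite{Oll} measures the cost of moving the
neighbourhood of a vertex onto the neighbourhood of an adjacent
vertex. \emph{Bakry-\'Emery curvature} \cite{BE85,LY} is the best
constant in a discrete form of Bochner's inequality. One is given by a
linear program and the other by a quadratic form, so it is not obvious
how a bound on the first can be turned into a bound on the second.

Ralli \cite{Ralli} compared their signs for regular graphs without
subgraphs $K_3$ and $K_{2,3}$. Cushing, Kamtue, Kangaslampi, Liu and
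Peyerimhoff \cite{CKKLP} then proved a comparison theorem in which the
exclusion of $K_{2,3}$ is relaxed to an in-degree condition. They
convert optimal transport plans into perfect matchings, modify these
by an exchange argument until they are symmetric, and conclude that
the vertex is \emph{Ricci flat} in the sense of Chung and Yau
\cite{ChY96}. A further computation leads from Ricci flatness to
Bakry-\'Emery curvature. The second part of their theorem also relies
on an idleness formula from \cite{BCLMP}, on a comparison between two
versions of Ollivier Ricci curvature \cite[Theorem 1.1]{CKKLP}, and on
an upper bound from \cite{CLP}. We know of no other proof in this
generality.

The purpose of this note is to prove the theorem directly from the
definitions, with none of these steps.

\subsection{Statement of results}

We write $\kappa_0$ for Ollivier Ricci curvature without idleness,
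$\kappa_{LLY}$ for its Lin-Lu-Yau variant, and $\K_\infty$ for
Bakry-\'Emery curvature. The notation is explained in Section
\ref{sec:notions}. Here is the result to be proved.

\begin{thm}[{\cite[Theorem 1.2]{CKKLP}}] \label{thm:main}
  Let $x$ be a vertex of a $d$-regular graph. Suppose that $x$ lies in
  no triangle and that $d_x^-(z) \le 2$ for every $z \in S_2(x)$.
  \begin{itemize}
  \item[(a)] If $\kappa_0(x,y) = 0$ for every $y \sim x$, then
    $\K_\infty(x) \ge 0$.
  \item[(b)] If $\kappa_{LLY}(x,y) = \frac{2}{d}$ for every $y \sim x$,
    then $\K_\infty(x) = 2$.
  \end{itemize}
\end{thm}

In Section \ref{sec:triangle-free} we bound all three curvatures in
terms of a single integer, Ralli's \emph{non-linking number} (Theorem
\ref{thm:count}). Both parts of Theorem \ref{thm:main} follow at once.
So does the following quantitative version, which makes no assumption
on the values of the curvatures.

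\begin{thm} \label{thm:quant}
  For $x$ as in Theorem \ref{thm:main},
  $$ \max\Big\{ 2d \min_{y \sim x} \kappa_0(x,y),\;
     2d \min_{y \sim x} \kappa_{LLY}(x,y) - 2 \Big\}
     \le \K_\infty(x) \le 2. $$
\end{thm}

The treatment of Bakry-\'Emery curvature adapts computations of
Klartag, Kozma, Ralli and Tetali \cite{KKRT} and of Ralli
\cite{Ralli}. Our contribution is to arrange the argument so that it
does not matter how many common neighbours two neighbours of $x$ have.
Remark \ref{rem:credit} gives detailed attributions.

The final Section \ref{sec:flat} is not needed for Theorem
\ref{thm:main}. It shows that the Ricci flatness characterizations
obtained along the way in \cite{CKKLP} also follow from Theorem
\ref{thm:count}, without an exchange argument.

\section{Curvature notions}
\label{sec:notions}

Throughout, $G=(V,E)$ is a simple, connected, $d$-regular graph with
$1 \le d < \infty$, and $d(\cdot,\cdot)$ is its path distance. The
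sphere and the ball of radius $k$ about $x$ are $S_k(x)$ and $B_k(x)$.
The \emph{in-degree} $d_x^-(z)$ of $z \in S_2(x)$ is the number of its
neighbours in $S_1(x)$.

\subsection{Ollivier Ricci curvature}

For $p \in [0,1]$, let $\mu_x^p$ be the probability measure with mass
$p$ at $x$ and mass $\frac{1-p}{d}$ at each neighbour of $x$. For
finitely supported probability measures $\mu,\nu$, put
$$ W_1(\mu,\nu) = \min_\pi \sum_{u,v \in V} d(u,v)\,\pi(u,v), $$
where $\pi: V \times V \to [0,\infty)$ has marginals $\mu$ and $\nu$.

\begin{defn}[\cite{Oll,LLY}]
  The curvatures of an edge $\{x,y\}$ are
  $$ \kappa_p(x,y) = 1 - W_1(\mu_x^p,\mu_y^p), \qquad
     \kappa_{LLY}(x,y) = \lim_{p \to 1} \frac{\kappa_p(x,y)}{1-p}. $$
\end{defn}

If $\phi: V \to \R$ changes by at most $1$ along each edge, then
$d(u,v) \ge \phi(v)-\phi(u)$ for all $u,v$. Summing against $\pi$ gives
\begin{equation} \label{eq:dual}
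  W_1(\mu,\nu) \ge \sum_{v \in V} \phi(v)\big(\nu(v) - \mu(v)\big).
\end{equation}

\subsection{Bakry-\'Emery curvature}

For $f,g: V \to \R$, put
\begin{align*}
  \Delta f(x) &= \sum_{y \sim x} \big(f(y)-f(x)\big), \\
  2\Gamma(f,g)(x) &= \sum_{y \sim x} \big(f(y)-f(x)\big)\big(g(y)-g(x)\big),
\end{align*}
and let $\Gamma(f) = \Gamma(f,f)$ and
$2\Gamma_2(f) = \Delta\Gamma(f) - 2\Gamma(f,\Delta f)$.

\begin{defn}[\cite{BE85,LY}]
  The curvature $\K_\infty(x)$ is the largest $K \in \R$ such that
  $\Gamma_2(f)(x) \ge K\,\Gamma(f)(x)$ for all $f: V \to \R$.
\end{defn}

Adding a constant to $f$ changes neither side, so it suffices to
consider $f(x)=0$. The next identity is standard (see \cite{LY} and
\cite[Section 1.1]{KKRT}). We include its proof.

\begin{lemma} \label{lem:bochner}
  Let $f(x)=0$ and $h(y,z) = (f(z)-2f(y))^2$. Then
  \begin{equation} \label{eq:bochner}
    4\Gamma_2(f)(x) = \sum_{y \sim x} \sum_{z \sim y} h(y,z)
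    \;- \sum_{\{y,y'\} \subset S_1(x)} 2\big(f(y)-f(y')\big)^2,
  \end{equation}
  where the last sum is over unordered pairs.
\end{lemma}

\begin{proof}
  With $y$ ranging over $S_1(x)$, the definitions give
  \begin{align*}
    2\Delta\Gamma(f)(x) &= \sum_{y} \sum_{z \sim y} \big(f(z)-f(y)\big)^2
      - d \sum_y f(y)^2, \\
    4\Gamma(f,\Delta f)(x) &= \sum_{y} \sum_{z \sim y}
      2f(y)\big(f(z)-f(y)\big) - 2\Big(\sum_y f(y)\Big)^2.
  \end{align*}
  Subtracting and completing the square, we get
  $$ 4\Gamma_2(f)(x) = \sum_{y} \sum_{z \sim y} h(y,z)
     - 2\Big[ d\sum_y f(y)^2 - \Big(\sum_y f(y)\Big)^2 \Big]. $$
  The square bracket equals $\sum_{\{y,y'\}} (f(y)-f(y'))^2$.
\end{proof}

\section{Triangle-free graphs}
\label{sec:triangle-free}

Fix a vertex $x$ lying in no triangle. Then every neighbour of a
vertex $y \in S_1(x)$, other than $x$, belongs to $S_2(x)$.

\begin{defn}[{\cite[Section 3]{Ralli}}]
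  A \emph{link} of two distinct vertices of $S_1(x)$ is a common
  neighbour other than $x$. For $y \in S_1(x)$, let $U(y)$ be the set
  of vertices in $S_1(x) \setminus \{y\}$ having no link with $y$. The
  \emph{non-linking number} at $x$ is $N = \max_{y \sim x} |U(y)|$.
\end{defn}

\begin{thm} \label{thm:count}
  Let $x$ lie in no triangle.
  \begin{itemize}
  \item[(i)] For every $y \sim x$,
    $$ \kappa_0(x,y) \le \frac{1-|U(y)|}{d} \quad \text{and} \quad
       \kappa_{LLY}(x,y) \le \frac{2-|U(y)|}{d}. $$
  \item[(ii)] If $d_x^-(z) \le 2$ for every $z \in S_2(x)$, then
    $$ 2-2N \le \K_\infty(x) \le 2. $$
  \end{itemize}
\end{thm}

The results of the Introduction are immediate consequences.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:quant}]
  By (i), we have $N \le 1$ in case (a) and $N=0$ in case (b). Then
  (ii) gives $\K_\infty(x) \ge 0$ and $\K_\infty(x) = 2$,
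  respectively. In general, (i) gives
  $N \le 1 - d\min_y \kappa_0(x,y)$ and
  $N \le 2 - d\min_y \kappa_{LLY}(x,y)$. Inserting these bounds into
  (ii) proves Theorem \ref{thm:quant}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
  (i) For $t \in \{0,1\}$, define
  $$ \phi = \begin{cases}
       1 & \text{on $S_1(y) \setminus \{x\}$,} \\
       t & \text{at $y$,} \\
       -1 & \text{on $U(y)$,} \\
       0 & \text{elsewhere.} \end{cases} $$
  A vertex of $U(y)$ is adjacent neither to $y$ (there is no triangle)
  nor to a vertex of $S_1(y) \setminus \{x\}$ (there is no link). So
  $\phi$ changes by at most $1$ along each edge, and \eqref{eq:dual}
  gives
  $$ 1 - \kappa_p(x,y) \ge pt + \frac{1-p}{d}\big(d-1-t+|U(y)|\big). $$
  For $p=t=0$ this is the first bound. For $t=1$ it reads
  $\kappa_p(x,y) \le (1-p)(2-|U(y)|)/d$, which gives the second.

  \medskip

  (ii) Let $f(x)=0$. For each pair $\{y,y'\} \subset S_1(x)$ choose a
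  common neighbour $z$: a link if there is one, and $x$ otherwise. By
  $(a-b)^2 \le 2a^2+2b^2$ with $a = f(z)-2f(y)$ and $b = f(z)-2f(y')$,
  \begin{equation} \label{eq:pair}
    2\big(f(y)-f(y')\big)^2 \le h(y,z) + h(y',z).
  \end{equation}
  Sum this over all pairs. On the right, a term $h(y,z)$ with
  $z \ne x$ occurs at most once, because $z$ has at most one neighbour
  in $S_1(x)$ besides $y$. The term $h(y,x) = 4f(y)^2$ occurs
  $|U(y)| \le N$ times. Since $h \ge 0$, \eqref{eq:bochner} gives
  $$ 4\Gamma_2(f)(x) \ge (1-N) \sum_{y \sim x} 4f(y)^2
     = 8(1-N)\,\Gamma(f)(x), $$
  that is, $\K_\infty(x) \ge 2-2N$.

  Finally, for $f = d(x,\cdot)$ the only non-zero terms in
  \eqref{eq:bochner} are the $d$ terms $h(y,x)=4$. Hence
  $\Gamma_2(f)(x) = d = 2\Gamma(f)(x)$, and $\K_\infty(x) \le 2$.
\end{proof}

\begin{remark} \label{rem:credit}
  (a) Inequality \eqref{eq:pair} is applied to links in
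  \cite[Theorem 2.1]{KKRT}, for the hypercube, and in
  \cite[Theorem 3.1]{Ralli}, for graphs without $K_3$ and $K_{2,3}$.
  The latter result gives the cases $N \le 1$ of (ii) for such graphs.
  The case $N=0$ of (ii) is also covered by
  \cite[Theorem 4.1]{Ralli}. The upper bound via the distance function
  is the argument of \cite[Theorem 1.2]{KKRT}. We choose one link per
  pair, ignore any others, and let $x$ serve the unlinked pairs. This
  treats all $N$ at once.

  \smallskip

  \noindent
  (b) The function $\phi$ is a modification of the test function in
  \cite[Theorem 3.2(iii)]{Ralli}. That function detects the vertices of
  $S_1(y) \setminus \{x\}$ which are not links. Their number equals
  $|U(y)|$ in the absence of $K_{2,3}$, but not in general: in the
  example of \cite[Remark 4.7(a)]{CKKLP} there are none, although
  $|U(y)|=2$. We therefore put the weight on $U(y)$ itself. The
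  underlying observation, that $x$ is the only vertex of $S_1(y)$
  adjacent to a vertex of $U(y)$, is also used in the proof of
  \cite[Theorem 4.5]{CKKLP}.
\end{remark}

\section{Ricci flat graphs}
\label{sec:flat}

We now show that the common neighbours chosen for \eqref{eq:pair}
already define a Ricci flat structure when $N \le 1$.

\begin{defn}[\cite{ChY96}, {\cite[Definition 3.1]{CKKLP}}]
  A vertex $x$ is \emph{Ricci flat} if there are maps
  $\eta_1,\dots,\eta_d: B_1(x) \to V$ such that
  \begin{itemize}
  \item[(F1)] for each $u \in B_1(x)$, the list
    $\eta_1 u,\dots,\eta_d u$ enumerates $S_1(u)$;
  \item[(F2)] for each $i$, we have
    $\{\eta_j\eta_i x : 1 \le j \le d\} = \{\eta_i\eta_j x : 1 \le j \le d\}$.
  \end{itemize}
  It is \emph{$(S)$-Ricci flat} if the maps can be chosen with
  $\eta_i\eta_j x = \eta_j\eta_i x$ for all $i,j$, which implies
  {\rm (F2)}. It is \emph{$(RS)$-Ricci flat} if they can be chosen to
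  satisfy, in addition, $\eta_i\eta_i x = x$ for all $i$.
\end{defn}

The equivalences between the first and last conditions below are
\cite[Theorem 4.5]{CKKLP}.

\begin{thm} \label{thm:flat}
  Let $x$ be as in Theorem \ref{thm:main}. In each line, the three
  conditions are equivalent:
  \begin{itemize}
  \item[(a)] $\kappa_0(x,y)=0$ for all $y \sim x$; \quad $N \le 1$;
    \quad $x$ is $(S)$-Ricci flat.
  \item[(b)] $\kappa_{LLY}(x,y)=\frac{2}{d}$ for all $y \sim x$;
    \quad $N = 0$; \quad $x$ is $(RS)$-Ricci flat.
  \end{itemize}
\end{thm}

\begin{proof}
  In each line, the first condition implies the second by Theorem
  \ref{thm:count}(i).

  Suppose that $N \le 1$, and write $S_1(x) = \{y_1,\dots,y_d\}$. For
  $i \ne j$, let $z_{ij}=z_{ji}$ be a link of $y_i$ and $y_j$ if there
  is one, and $x$ otherwise. For fixed $j$, the $d-1$ vertices $z_{ij}$
  with $i \ne j$ are distinct neighbours of $y_j$. Indeed, $x$ occurs
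  at most once since $N \le 1$, and a repeated link would have
  in-degree at least $3$. Let $z_{jj}$ be the remaining neighbour of
  $y_j$. The maps $\eta_i x = y_i$, $\eta_i y_j = z_{ij}$ then show
  that $x$ is $(S)$-Ricci flat. If $N=0$, the remaining neighbour is
  always $x$, so $x$ is $(RS)$-Ricci flat.

  For the last implications we use transport plans as in
  \cite[Theorem 3.4]{CKKLP}. Let $x$ be $(S)$-Ricci flat, put
  $y_j = \eta_j x$ and fix $i$. By (F1), the vertices
  $\eta_i y_j = \eta_j y_i$, $1 \le j \le d$, enumerate $S_1(y_i)$.
  Moving mass $\frac1d$ from each $y_j$ to its neighbour $\eta_i y_j$
  shows that $\kappa_0(x,y_i) \ge 0$. If also $\eta_i y_i = x$, take
  $p \ge \frac12$. Move mass $\frac{1-p}{d}$ from $y_j$ to
  $\eta_i y_j$ for each $j \ne i$, and mass $p - \frac{1-p}{d}$ from
  $x$ to $y_i$. This carries $\mu_x^p$ to $\mu_{y_i}^p$ at cost
  $1 - \frac{2(1-p)}{d}$, so $\kappa_{LLY}(x,y_i) \ge \frac2d$. Both
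  reverse inequalities follow from Theorem \ref{thm:count}(i).
\end{proof}

\end{document}
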